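\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bs}{\backslash}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The second moment of Rankin--Selberg $L$-functions]
{The second moment of Rankin--Selberg $L$-functions via Hecke operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a holomorphic or Maa{\ss} newform of square-free level $N$, and let $g$ run over
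the newforms of a level $M$ coprime to $N$. We give a short proof that
$\sum_g|L^{(j)}(\frac12+it,f\otimes g)|^2\ll_t (M+M^{1/2+\theta}N)(MN)^\epsilon$, where
$\theta=7/64$, with explicit dependence on $t$. This contains the second moment theorem of
Z.~Ye. The moment is bounded by the norm of one Poincar\'e series, and that norm is estimated
with one Hecke operator. The same computation gives hybrid subconvexity in the two levels.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

\subsection{Introduction}

Let $f$ and $g$ be newforms of coprime levels $N$ and $M$. The conductor of $L(s,f\otimes g)$
is $(MN)^2$, so convexity bounds the central value by $(MN)^{1/2+\epsilon}$, whereas
$(MN)^\epsilon$ is expected. The hybrid subconvexity problem asks for an exponent below $1/2$
when both levels vary.

For fixed $f$, such an exponent was found by Kowalski--Michel--VanderKam \cite{KMV}; see also
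Harcos--Michel \cite{HaM}, and \cite{AKKLLY} for a proof by the delta method.
Holowinsky--Munshi \cite{HoM} observed that an unamplified second moment suffices when $N$ is a
small power of $M$. Ye \cite{Y} extended their range by proving, for square-free $N$ and
$\beta=11/4875$, that
\begin{equation}\label{Ye}
\sum_g\bigl|L^{(j)}(\tfrac12+it,f\otimes g)\bigr|^2
\ll\bigl(M+M^{1-\beta}N+(1+|t|)^{24}M^{2/3-\beta}N^{4/3}\bigr)\bigl((1+|t|)MN\bigr)^\epsilon .
\end{equation}
That proof uses the Petersson and Kuznetsov formulae, three Voronoi summations, Jutila's circle
method, a new large sieve inequality for Kloosterman sums, and a nontrivial sup-norm bound for
$f$ in the level aspect.

A second line of work, begun by Venkatesh \cite{V} and Michel--Venkatesh \cite{MV}, uses
periods. In this way Zacharias \cite{Z} treated the twisted moment for $N=1$,
Hu--Michel--Nelson \cite{HMN} and Miao \cite{Mi} proved hybrid subconvexity in great generality,
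and Humphries--Yang \cite{HY} made the bound of \cite{MV} explicit. These papers rely on
regularized spectral expansions and on local computations with trilinear forms. The hybrid
arguments enlarge the family to level $MN$, where it already has about $MN$ members, so they
do not give \eqref{Ye}. We know of no earlier proof of \eqref{Ye} other than Ye's.

Here we prove a stronger form of \eqref{Ye} without any of the tools just listed. Apart from
basic facts on newforms, Whittaker functions and Eisenstein series, we use only the bound for
Hecke eigenvalues, which \cite{Y} uses too.

\subsection{Main Results}

All cusp forms in our statements have trivial nebentypus. Their weights and spectral parameters
are bounded by a fixed constant, on which implied constants may depend. Exceptional Maa{\ss}
forms and weight $2$ are allowed. We put $\theta=7/64$.

Throughout, $N$ is square-free, $(M,N)=1$, and $f$ is a holomorphic or Maa{\ss} newform of
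level $N$. Let $\mathcal B_\kappa(M)$ be an orthonormal set of cusp forms of level $M$, which
are holomorphic of weight $\kappa$ if $\kappa\geqslant2$ and Maa{\ss} forms if $\kappa=0$. The
inner product is taken with respect to the probability measure. We write
$\mathcal B^*_\kappa(M)$ for such a set consisting of newforms. The Fourier coefficients
$\psi_g(n)$ are defined in Section \ref{forms}.

\begin{pro}\label{main}
Let $X,Z\geqslant1$, and let $h$ be smooth and supported on $[\frac12,\frac52]$, with
$h^{(j)}\ll_j Z^j$ for all $j\geqslant0$. Put
\[
D_g=\sum_{n\geqslant1}\frac{\lambda_f(n)\psi_g(n)}{\sqrt n}\,h\Bigl(\frac nX\Bigr).
\]
Then
\[
\frac1M\sum_{g\in\mathcal B_\kappa(M)}|D_g|^2\ll_\epsilon
\biggl(1+\frac X{MN}+\frac{Z^6N}{M^{1/2-\theta}}\Bigl(1+\frac X{MN}\Bigr)^{1/2}\biggr)
(ZXMN)^\epsilon .
\]
If $MN>1$ and all the $g$ are newforms, the second of the three terms can be omitted.
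\end{pro}

\begin{thm}\label{moment}
For $j\geqslant0$ and $t\in\R$,
\[
\sum_{g\in\mathcal B^*_\kappa(M)}\bigl|L^{(j)}(\tfrac12+it,f\otimes g)\bigr|^2
\ll_{\epsilon,j}\bigl(M+(1+|t|)^7M^{1/2+\theta}N\bigr)\bigl((1+|t|)MN\bigr)^\epsilon .
\]
\end{thm}

\begin{rem}
Since $\frac12+\theta=\frac{39}{64}<\frac23-\beta$, Theorem \ref{moment} implies \eqref{Ye} for
all $M$, $N$ and $t$. Likewise Proposition \ref{main} implies \cite[Proposition 1.1]{Y}, the
Petersson weights being $O(1/M)$ in our normalization.
\end{rem}

\begin{thm}\label{sub}
Let $g$ be a holomorphic or Maa{\ss} newform of level $M$. If $M$ is square-free, or if
$N\leqslant M$, then
\[
L^{(j)}(\tfrac12+it,f\otimes g)\ll_{\epsilon,j}(1+|t|)^4(MN)^{1/2-1/60+\epsilon}.
\]
\end{thm}

This contains \cite[Theorem 1.2]{Y}. We have not optimized the exponents, and no earlier
subconvexity bound is used.

\begin{rem}
Several ideas are borrowed. Regrouping a product of four automorphic functions and then
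applying the bound for a Hecke operator is the device of \cite{V,MV}. Second moments are
bounded by $L^2$-norms in \cite{B,Z}. Prescribing weight functions through the Kirillov model
goes back to \cite{BM,BH1,V}. The mass of a newform pushed down to level one was studied by
Nelson \cite{N} through its expansions at all cusps, and is studied pointwise in \cite{Q}. The
amplifier is that of \cite{DFI1}.

Our contribution is to apply the device to a Poincar\'e series of level $M$, so that the sum
over $\Gamma_0(N)\bs\Gamma_0(1)$ stays inside the norm. This saves a factor $N$ in the main
term, and in the error term it replaces the sup-norm of $f$ by an elementary mean square. All
the functions in the argument are bounded, so nothing has to be regularized.
\end{rem}

\subsection{The Structure of this Paper}
Section \ref{prelim} contains the notation and the lemmas. Theorem \ref{moment} is deduced from
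Proposition \ref{main} in Section \ref{deduce}. The proof of the proposition is outlined in
Section \ref{sketch} and carried out in Section \ref{proof}. Section \ref{amp} adds an
amplifier and proves Theorem \ref{sub}.

\section{Preliminaries}\label{prelim}

\subsection{Automorphic Forms and Normalizations}\label{forms}

We write the elements of $G=GL_2^+(\R)/\R^\times$ as $\xi=\bn(x)\ba(y)\bk(\alpha)$, where
\[
\bn(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
\ba(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\qquad
\bk(\alpha)=\begin{pmatrix}\cos\alpha&\sin\alpha\\-\sin\alpha&\cos\alpha\end{pmatrix}.
\]
For a function $A$ on $G$ put $A^\gamma(\xi)=A(\gamma\xi)$. We say that $A$ has \emph{level}
$q$ if $A^\gamma=A$ for $\gamma\in\Gamma_0(q)$, and \emph{weight} $\ell\in2\Z$ if
$A(\xi\bk(\alpha))=e^{i\ell\alpha}A(\xi)$.

If $A$ is invariant under a congruence subgroup $\Gamma$, let $\E A$ be its mean for the
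invariant probability measure on $\Gamma\bs G$. The mean does not depend on $\Gamma$, is
unchanged by $A\mapsto A^\gamma$ for rational $\gamma$, and vanishes if $A$ has nonzero weight.
Put $\langle A,B\rangle=\E(A\overline B)$ and $\|A\|^2=\langle A,A\rangle$. Let
$\nu(q)=q\prod_{p|q}(1+1/p)$ be the index of $\Gamma_0(q)$, and let $v_q=\pi\nu(q)/3$. For an
integrable function $\Psi$ of weight $0$ on $\Gamma_\infty\bs G$, unfolding reads
\begin{equation}\label{unfold}
\E\sum_{\gamma\in\Gamma_\infty\bs\Gamma_0(q)}\Psi^\gamma
=\frac1{v_q}\int_0^\infty\!\!\int_0^1\Psi(\bn(x)\ba(y))\frac{dx\,dy}{y^2}.
\end{equation}
For $A$ of level $N$ we also use the norm given by
\[
\|A\|_*^2=\sup_{\xi\in G}\frac1{\nu(N)}\sum_{\gamma\in\Gamma_0(N)\bs\Gamma_0(1)}|A(\gamma\xi)|^2 .
\]

A holomorphic or Maa{\ss} cusp form $g$, lifted to $G$, has an expansion
\[
g(\bn(x)\ba(y))=\sum_{n\neq0}\frac{\psi_g(n)}{\sqrt{|n|}}W_g(|n|y)e(nx),
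\]
with $W_g(u)=u^{\kappa/2}e^{-2\pi u}$ or $W_g(u)=u^{1/2}K_{it_g}(2\pi u)$ respectively.
Suppose that $g$ is a newform of level $q$. Then its trace to any level properly dividing $q$
vanishes, so $g$ is orthogonal to all functions of such a level. Its Hecke eigenvalues are
real, $\psi_g(n)=\psi_g(1)\lambda_g(n)$ for $n\geqslant1$, and we have Iwaniec's bounds (see
\cite[\S19]{DFI2} and \cite[\S2]{HaM})
\begin{equation}\label{RS}
\sum_{n\leqslant x}\lambda_g(n)^2\ll x(xq)^\epsilon,\qquad
\operatorname*{Res}_{s=1}\sum_{n\geqslant1}\frac{\lambda_g(n)^2}{n^s}\ll q^\epsilon .
\end{equation}
By the Rankin--Selberg method, the second bound gives $|\psi_g(1)|\gg q^{-\epsilon}$ when
$\|g\|=1$.

\subsection{Rankin--Selberg $L$-functions}

Let $g$ be a newform of level $M$, with $MN>1$. Then
\[
L(s,f\otimes g)=\zeta^{(MN)}(2s)\sum_{n\geqslant1}\lambda_f(n)\lambda_g(n)n^{-s},
\]
where $\zeta^{(q)}$ is $\zeta$ without its Euler factors at $p\mid q$. The function
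$(MN)^sL_\infty(s)L(s,f\otimes g)$ is entire and, up to sign, invariant under $s\mapsto1-s$.
Here $L_\infty(s)=\prod_{i=1}^4\Gamma_\R(s+\mu_i)$, with $\mu_i\ll1$ and
$\Re\mu_i\geqslant-2\theta$. For $|\Re s-\frac12|\leqslant\frac14$ the approximate functional
equation \cite[Theorem 5.3]{IK} is
\begin{gather}\label{AFE}
L(s,f\otimes g)=I(s)\pm(MN)^{1-2s}\frac{L_\infty(1-s)}{L_\infty(s)}I(1-s),\\
I(s)=\sum_{n\geqslant1}\frac{\lambda_f(n)\lambda_g(n)}{n^s}\,\frac1{2\pi i}\int_{(2)}
\frac{L_\infty(s+u)}{L_\infty(s)}e^{u^2}\zeta^{(MN)}(2s+2u)\Bigl(\frac{MN}n\Bigr)^u\frac{du}u .
\notag
\end{gather}
For bounded $\Re u\geqslant0$, Stirling's formula gives
\begin{equation}\label{Stirling}
\frac{L_\infty(s+u)}{L_\infty(s)}e^{u^2}\ll(1+|s|)^{2\Re u}e^{-|\Im u|},\qquad
\frac{L_\infty(1-s)}{L_\infty(s)}\ll(1+|s|)^{2-4\Re s}.
\end{equation}

\subsection{Hecke Operators}

Let $\Gamma=\Gamma_1(q)$ and $(m,q)=1$. On the functions of mean zero in $L^2(\Gamma\bs G)$, the
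normalized Hecke operator $T_m$ has norm at most $\tau(m)m^\theta$. This is the theorem of
Deligne for holomorphic forms and of Kim--Sarnak \cite{K} for Maa{\ss} forms, and it is
explicit for Eisenstein series.

Let $\Pi_mA$ be the average of $A^\delta$ over the $\nu(m)$ cosets $\Gamma\delta$ in
$\Gamma\operatorname{diag}(1,m)\Gamma$. Thus
$\langle\Pi_mA,B\rangle=\langle A,B^{\ba(m)}\rangle$ for $A,B\in L^2(\Gamma\bs G)$. Sorting
the matrices of determinant $m$ by the greatest common divisor $c$ of their entries gives
\begin{equation}\label{prim}
\sqrt m\,T_m=\sum_{c^2|m}\nu(m/c^2)\langle c\rangle\Pi_{m/c^2},\qquad
\Pi_m=\frac{\sqrt m}{\nu(m)}\sum_{c^2|m}\frac{\mu(c)}c\langle c\rangle T_{m/c^2}.
\end{equation}
The diamond operators $\langle c\rangle$ are unitary, and act trivially on functions of level
$q$.

\begin{lem}\label{Hecke}
If $(m,q)=1$ and $A,B\in L^2(\Gamma(q)\bs G)$, then, uniformly in $q$,
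\[
\E\bigl(A\,B^{\ba(m)}\bigr)=\E A\cdot\E B+O_\epsilon\bigl(m^{\theta-1/2+\epsilon}\|A\|\,\|B\|\bigr).
\]
\end{lem}

\begin{proof}
We may assume $\E A=0$. Replacing $A,B$ by $A^{\ba(q)},B^{\ba(q)}$ changes no term and makes
both functions invariant under $\Gamma_1(q^2)$. Now use the second formula in \eqref{prim}.
\end{proof}

\subsection{Whittaker Functions and the Translates of $f$}

Let $\ell$ run over the even integers if $f$ is a Maa{\ss} form, and over the even integers
$\ell\geqslant k$ if $f$ is holomorphic of weight $k$. The raising and lowering operators
produce from $f$ cusp forms $F_\ell$ of weight $\ell$ and level $N$, with
\[
F_\ell(\bn(x)\ba(y))=\sum_{n\neq0}\frac{\lambda_f(|n|)}{\sqrt{|n|}}W_\ell(ny)e(nx).
\]
We use the following standard description of the Kirillov model (see \cite{BM} and
\cite[\S2]{BH2}). After scaling, the $W_\ell$ form an orthonormal basis of
$L^2(\R^\times,du/|u|)$ in the Maa{\ss} case, and of the subspace of functions supported on
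$u>0$ in the holomorphic case. They tend to $0$ as $|u|\to\infty$ and satisfy Whittaker's
equation
\begin{equation}\label{ODE}
W_\ell''(u)=\Bigl(4\pi^2-\frac{2\pi\ell}u-\frac{\lambda_\infty}{u^2}\Bigr)W_\ell(u),
\end{equation}
where $\lambda_\infty=\frac14+t_f^2$ or $\frac k2(1-\frac k2)$ respectively. By the
Rankin--Selberg method, $\|F_\ell\|^2$ is the residue in \eqref{RS} for $f$. So
$\|F_\ell\|\ll N^\epsilon$ uniformly in $\ell$.

Raising and lowering commute with left translation. Hence $F_\ell$, like $f$, has eigenvalue
$\pm1$ under each Atkin--Lehner involution, and has trace zero to each level properly dividing
$N$.

\begin{lem}\label{Whit}
With $L=1+|\ell|$, we have $W_\ell(u)\ll L^{1/2}e^{-|u|/L}$.
\end{lem}

\begin{proof}
Let $u>0$, the other case being the same. Fix $c\geqslant1$ so that the coefficient in
\eqref{ODE} is at least $1$ for $u\geqslant cL$. If $u\leqslant cL$, this coefficient is
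$O(|J|^{-2})$ on the interval $J=[u,u+u/L]$. Sobolev's inequality then gives
\[
|W_\ell(u)|^2\ll\frac1{|J|}\int_J\bigl(|W_\ell|^2+|J|^4|W_\ell''|^2\bigr)
\ll\frac Lu\int_J|W_\ell|^2\ll L .
\]
For $u\geqslant cL$ the maximum principle gives $|W_\ell(u)|\leqslant|W_\ell(cL)|e^{cL-u}$.
\end{proof}

\begin{lem}\label{F}
With $L=1+|\ell|$, we have $\|F_\ell\|_*\ll L(LN)^\epsilon$ and
\begin{equation}\label{orth}
\sum_{\gamma,\gamma'\in\Gamma_0(N)\bs\Gamma_0(1)}
\bigl|\langle F_\ell^\gamma,F_\ell^{\gamma'}\rangle\bigr|=\nu(N)\tau(N)\|F_\ell\|^2 .
\end{equation}
\end{lem}

\begin{proof}
For $w\mid N$ choose $\gamma_w\in SL_2(\Z)$ with bottom row $(N/w,w)$. Since $N$ is
square-free, the matrices $\gamma_w\bn(b)$, with $w\mid N$ and $b$ modulo $w$, represent
$\Gamma_0(N)\bs\Gamma_0(1)$. For $d\mid N$, those with $w\mid d$ represent
$\Gamma_0(N)\bs\Gamma_0(N/d)$.

The sum defining $\|F_\ell\|_*$ has level $1$ and weight $0$, so we may take
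$\xi=\bn(x)\ba(y)$ with $y\geqslant\frac12$. As $\gamma_w\ba(w)$ is an Atkin--Lehner
involution, $F_\ell(\gamma_w\bn(b)\xi)=\pm F_\ell(\bn(\frac{x+b}w)\ba(\frac yw))$. Therefore
\begin{align*}
\sum_{b\bmod w}|F_\ell(\gamma_w\bn(b)\xi)|^2
&=w\sum_{c\bmod w}\biggl|\sum_{\substack{n\equiv c\ (w)\\ n\neq0}}
\frac{\lambda_f(|n|)}{\sqrt{|n|}}W_\ell\Bigl(\frac{ny}w\Bigr)e\Bigl(\frac{nx}w\Bigr)\biggr|^2\\
&\ll wL^2\sum_{n\geqslant1}\frac{\lambda_f(n)^2}ne^{-n/(2wL)}\ll wL^2(LN)^\epsilon .
\end{align*}
Here we used Lemma \ref{Whit}, Cauchy's inequality with
$\sum_{n\equiv c\,(w)}e^{-|n|/(2wL)}\ll L$, and \eqref{RS}. Since $\sum_{w|N}w=\nu(N)$, the
first claim follows.

Next, $\rho(w)=\langle F_\ell^{\gamma_w\bn(b)},F_\ell\rangle$ does not depend on $b$, because
$\bn(b)$ fixes $F_\ell$. The vanishing of the traces says that $\sum_{w|d}w\rho(w)=0$ for every
divisor $d>1$ of $N$. Hence $w\rho(w)=\mu(w)\|F_\ell\|^2$. For each $\gamma'$, the sum over
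$\gamma$ in \eqref{orth} is therefore $\sum_{w|N}w|\rho(w)|=\tau(N)\|F_\ell\|^2$.
\end{proof}

\subsection{Incomplete Eisenstein Series}

For all $\xi\in G$ and $V>0$ we have (compare \cite[Lemma 2.10]{I})
\begin{equation}\label{count}
\#\{\gamma\in\Gamma_\infty\bs\Gamma_0(q):y(\gamma\xi)\geqslant1/V\}\ll1+V/q .
\end{equation}
Indeed, take $\xi$ of determinant $1$. The bottom rows of these matrices $\gamma\xi$ have
length at most $\sqrt V$, and the determinant of any two is a nonzero multiple of $q$. So their
directions are at least $q/V$ apart.

Let $\phi$ be smooth and supported in a fixed compact subset of $(0,\infty)$. Put
\[
E_{q,\ell}[\phi,V]=\sum_{\gamma\in\Gamma_\infty\bs\Gamma_0(q)}
\bigl(\phi(Vy)e^{i\ell\alpha}\bigr)^\gamma,\qquad
E^\circ_{q,\ell}[\phi,V]=E_{q,\ell}[\phi,V]-\E\,E_{q,\ell}[\phi,V].
\]
The subtracted mean is $0$ for $\ell\neq0$, and is $O(\|\phi\|_\infty V/q)$ for $\ell=0$ by
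\eqref{unfold}. Let $E_{q,\ell}(s)$ be the same series with $y^s$ in place of $\phi(Vy)$, and
let $\tilde\phi(s)=\int_0^\infty\phi(y)y^{-s-1}dy$. Then
\begin{equation}\label{Mellin}
E_{q,\ell}[\phi,V]=\frac1{2\pi i}\int_{(2)}\tilde\phi(s)V^sE_{q,\ell}(s)\,ds .
\end{equation}

\begin{lem}\label{Eis}
The function $E^\circ=E^\circ_{N,\ell}[\phi,V]$ satisfies, uniformly in $\ell$,
\[
\|E^\circ\|_*^2\ll\frac{(1+V)(1+V/N)}N\|\phi\|_\infty^2,\qquad
\|E^\circ\|^2\ll\frac VN\int_0^\infty|\phi(y)|^2\frac{dy}{y^2}.
\]
\end{lem}

\begin{proof}
Let $E=E_{N,\ell}[\phi,V]$. By \eqref{count} with $q=N$ and with $q=1$,
\[
|E|\ll(1+V/N)\|\phi\|_\infty,\qquad
\sum_{\gamma\in\Gamma_0(N)\bs\Gamma_0(1)}|E^\gamma|\ll(1+V)\|\phi\|_\infty .
\]
So the first bound holds for $E$. It also holds for the constant $\E E$, and hence for
$E^\circ$.

The constant term of $E_{N,\ell}(s)$ at $\infty$ is $(y^s+c(s)y^{1-s})e^{i\ell\alpha}$. The
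classical formula for $c(s)$, in terms of the completed zeta function $\zeta^*$, is
\[
c(s)=\frac{\zeta^*(2s-1)}{\zeta^*(2s)}\prod_{p|N}\frac{p-1}{p^{2s}-1}
\prod_{0\leqslant j<|\ell|/2}\frac{1-s+j}{s+j}.
\]
By \eqref{unfold} and \eqref{Mellin},
\[
v_N\|E\|^2=V\int_0^\infty|\phi(y)|^2\frac{dy}{y^2}
+\frac1{2\pi i}\int_{(2)}c(s)V^{2s}\tilde\phi(s)\overline{\tilde\phi(\bar s)}\,ds .
\]
Move the contour to $\Re s=\frac12$. There is a pole only if $\ell=0$. It lies at $s=1$, where
$c(s)$ has residue $1/v_N$, and it contributes $v_N|\E E|^2$. On the new line
$|c(s)|\leqslant1$, so by Cauchy and Plancherel the remaining integral is at most the first
term. As $\|E^\circ\|^2=\|E\|^2-|\E E|^2$, the second bound follows.
\end{proof}

\begin{lem}\label{Mob}
With absolute convergence in $L^2$, we have
\[
E^\circ_{MN,\ell}[\phi,X]=\sum_{b|M}\mu(b)\sum_{d|M^\infty}
E^\circ_{N,\ell}\Bigl[\phi,\frac X{Mbd^2}\Bigr]^{\ba(M/b)} .
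\]
\end{lem}

\begin{proof}
On $SL_2(\R)$, the function $y^se^{i\ell\alpha}$ is a function $\Phi$ of the bottom row,
homogeneous of degree $-2s$. So the value of $\zeta^{(q)}(2s)E_{q,\ell}(s)$ at $\xi$ is
$\frac12\sum\Phi((c_1,c_2)\xi)$, summed over the nonzero integer vectors with $q\mid c_1$ and
$(c_2,q)=1$. Take $q=MN$ and remove the condition $(c_2,M)=1$ by M\"obius inversion. The
vectors with $b\mid c_2$ are $b\,(c_1',c_2')\ba(M/b)$, with $N\mid c_1'$ and $(c_2',N)=1$. Thus
\[
\zeta^{(MN)}(2s)E_{MN,\ell}(s)=\zeta^{(N)}(2s)\sum_{b|M}\mu(b)(Mb)^{-s}E_{N,\ell}(s)^{\ba(M/b)} .
\]
Divide by $\zeta^{(MN)}(2s)$, apply \eqref{Mellin} and subtract the means. The convergence
follows from Lemma \ref{Eis} and the bound for the means.
\end{proof}

\section{The Deduction of Theorem \ref{moment} from Proposition \ref{main}}\label{deduce}

If $MN=1$, the convexity bound suffices. Let $MN>1$ and $C=MN(1+|t|)^2$. Express
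$L^{(j)}(\frac12+it,f\otimes g)$ by Cauchy's formula on the circle $|s-\frac12-it|=\epsilon$,
and apply \eqref{AFE}. Insert a smooth partition of unity $\sum_Xh_1(n/X)=1$, where
$X=1,2,4,\dots$ and $h_1$ is real and supported on $[\frac12,2]$.

The terms with $X>C^{1+\epsilon}$ are negligible, as we see from \eqref{Stirling} on moving $u$
far to the right. In the other terms of $I(s)$ we move to $\Re(s+u)=\frac12+2\epsilon$, and we
treat $I(1-s)$ likewise. Put
\[
S_g(X,v)=\sum_n\frac{\lambda_f(n)\lambda_g(n)}{\sqrt n}\,
h_1\Bigl(\frac nX\Bigr)\Bigl(\frac nX\Bigr)^{-2\epsilon-iv}.
\]
Since $|S_g(X,-v)|=|S_g(X,v)|$, \eqref{Stirling} and Cauchy's inequality give
\begin{equation}\label{reduce}
\bigl|L^{(j)}(\tfrac12+it,f\otimes g)\bigr|^2\ll C^{-10}+C^{O(\epsilon)}
\sum_{X\leqslant C^{1+\epsilon}}\int_\R|S_g(X,v)|^2e^{-|v-t|}\,dv .
\end{equation}
The product $\psi_g(1)S_g(X,v)$ is a sum $D_g$ with $Z=1+|v|$, and
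$|\psi_g(1)|\gg M^{-\epsilon}$. Also $(1+X/MN)^{1/2}\ll(1+|t|)C^\epsilon$. So Proposition
\ref{main}, without its second term, yields
\[
\sum_{g\in\mathcal B_\kappa^*(M)}|S_g(X,v)|^2
\ll C^{O(\epsilon)}(1+|v|)^\epsilon\bigl(M+(1+|v|)^6(1+|t|)M^{1/2+\theta}N\bigr).
\]
Summing \eqref{reduce} over $g$ now proves Theorem \ref{moment}. \qed

\section{A Sketch Proof of Proposition \ref{main}}\label{sketch}

This section is only a guide to the next one. Take $X=MN$ and $Z=1$, and ignore factors
$(MN)^\epsilon$. By Bessel's inequality, $\sum_g|D_g|^2\ll(M/N)\|P\|^2$ for a Poincar\'e series
$P$ of level $M$ formed from $f$. Since $f$ is automorphic, $P$ is essentially
\[
\sum_{\gamma\in\Gamma_0(N)\bs\Gamma_0(1)}F(\gamma\xi)\,E(\tilde\gamma\ba(M)\xi).
\]
Here $F$ is one of the $F_\ell$, $E$ is an incomplete Eisenstein series of level $N$, and
$\gamma\mapsto\tilde\gamma$ permutes the cosets. There are about $N$ terms, of size $1$ on
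average. The trivial bound $\|P\|^2\ll N^2$ corresponds to convexity.

By Lemma \ref{Hecke}, we may treat $\xi$ and $\ba(M)\xi$ as independent variables in $\|P\|^2$,
at a cost of $N^2M^{\theta-1/2}$. Once they are independent, the terms are almost orthogonal by
\eqref{orth}. Hence $\|P\|^2\ll N+N^2M^{\theta-1/2}$, which is the required bound.

\section{The Proof of Proposition \ref{main}}\label{proof}

Put $Y=X/M$. We write $A\lessapprox B$ for $A\ll_\epsilon(ZXMN)^\epsilon B$.

\subsection{Step 1. Reducing to the norm of a Poincar\'e series}

Fix a nonzero smooth function $h_0\geqslant0$, supported on a compact interval in $(0,\infty)$
on which $W_g\gg1$ for all $g$. In the Maa{\ss} case such an interval exists because
$K_{it}(x)\sim\sqrt{\pi/(2x)}\,e^{-x}$ as $x\to\infty$, uniformly for bounded $t$. Then
$z_g=\int h_0(u)W_g(u)u^{-3/2}du\gg1$. The function
\[
H(u,y)=\overline{h(u/y)}\,h_0(u)\sqrt y
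\]
is supported in a fixed compact subset of $(0,\infty)^2$. Define
\[
\Psi(\xi)=e^{i\kappa\alpha}\sum_{n\geqslant1}\frac{\lambda_f(n)}{\sqrt n}H(ny,Xy)e(nx),\qquad
P=\sum_{\gamma\in\Gamma_\infty\bs\Gamma_0(M)}\Psi^\gamma .
\]
By \eqref{unfold} and the substitution $u=ny$,
\[
\langle g,P\rangle=\frac1{v_M}\sum_n\frac{\lambda_f(n)\psi_g(n)}n\,h\Bigl(\frac nX\Bigr)
\int_0^\infty h_0(ny)W_g(ny)\sqrt{Xy}\,\frac{dy}{y^2}=\frac{z_g\sqrt X}{v_M}D_g .
\]
Consequently
\begin{equation}\label{period}
M^{-1}|D_g|^2\lessapprox Y^{-1}|\langle g,P\rangle|^2 .
\end{equation}

By \eqref{count}, only $O(1+Y)$ terms of $P$ are nonzero at any point. Cauchy's inequality,
\eqref{unfold} and \eqref{RS} give
\[
\|P\|^2\ll\frac{1+Y}M\sum_n\frac{\lambda_f(n)^2}n\int_0^\infty|H(ny,Xy)|^2\frac{dy}{y^2}
\lessapprox(1+Y)Y .
\]
With \eqref{period} and Bessel's inequality, this proves the proposition for $Y\leqslant1$.

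\subsection{Step 2. Factoring out the newform}

Expand $H$ in its first variable:
\[
H(u,y)=\sum_\ell W_\ell(u)\phi_\ell(y),\qquad
\phi_\ell(y)=\int_0^\infty H(u,y)\overline{W_\ell(u)}\,\frac{du}u .
\]
By \eqref{ODE}, $W_\ell$ has eigenvalue $2\pi\ell$ under the operator
$4\pi^2u-\lambda_\infty/u-u\,\partial_u^2$. This operator is symmetric for $du/u$, and each
application of it to $H$ costs a factor $O(Z^2)$. So Parseval's identity and integration by
parts give
\begin{equation}\label{phi}
\sum_\ell\int_0^\infty|\phi_\ell(y)|^2\frac{dy}{y^2}\ll1,\qquad
\|\phi_\ell\|_\infty\ll_j\bigl(1+|\ell|/Z^2\bigr)^{-j}\quad(j\geqslant0).
\end{equation}
By \eqref{phi} and Lemma \ref{Whit}, the expansion of $H$ holds pointwise for $u\in\R^\times$,
and all the sums over $\ell$ below converge absolutely. Inserting it in $\Psi$, we get
\[
\Psi(\xi)=\sum_\ell F_\ell(\xi)\,\phi_\ell(Xy)e^{i(\kappa-\ell)\alpha}.
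\]

Let $\mathcal R$ be a set of representatives for $\Gamma_0(MN)\bs\Gamma_0(M)$. As $(M,N)=1$, it
also represents $\Gamma_0(mN)\bs\Gamma_0(m)$ for each $m\mid M$. We sum first over
$\Gamma_\infty\bs\Gamma_0(MN)$, which fixes $F_\ell$, and obtain
\[
P=\sum_{\gamma\in\mathcal R}\sum_\ell\bigl(F_\ell\,E_{MN,\kappa-\ell}[\phi_\ell,X]\bigr)^\gamma .
\]
Lemma \ref{Mob} turns this into
\begin{equation}\label{decomp}
P=P_0+\sum_{b|M}\mu(b)\sum_{d|M^\infty}P_{M/b,\,Y/(bd^2)},
\end{equation}
where, for $m\mid M$ and $V>0$,
\[
P_{m,V}=\sum_{\gamma\in\mathcal R}\sum_\ell\bigl(F_\ell\,E_\ell^{\ba(m)}\bigr)^\gamma,\qquad
E_\ell=E^\circ_{N,\kappa-\ell}[\phi_\ell,V].
\]
Note that $P_{m,V}$ has level $m$.

The term $P_0$ comes from the mean of the Eisenstein series with $\ell=\kappa$, and is zero if
this weight does not occur. It equals $c\sum_{\gamma\in\mathcal R}F_\kappa^\gamma$ with
$c\ll Y/N$. For $N>1$ this trace vanishes, and for $N=1$ it has level $1$. Hence
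\begin{equation}\label{P0}
\|P_0\|^2\ll Y^2/N,\qquad\text{and}\qquad
\langle g,P_0\rangle=0\ \text{ if $MN>1$ and $g$ is a newform.}
\end{equation}

\subsection{Step 3. Applying the Hecke operator}

\begin{lem}\label{key}
For $m\mid M$ and $V>0$ we have $\|P_{m,V}\|^2\lessapprox V+\Delta(m,V)$, where
\[
\Delta(m,V)=Z^6Nm^{\theta-1/2}\bigl(V(1+V)(1+V/N)\bigr)^{1/2}.
\]
\end{lem}

\begin{proof}
For $\gamma\in\mathcal R$ put $\tilde\gamma=\ba(m)\gamma\ba(m)^{-1}\in SL_2(\Z)$. If $\gamma$
has bottom row $(c_1,c_2)$, then $\tilde\gamma$ has bottom row $(c_1/m,c_2)$. Since $(m,N)=1$,
both rows run over $\mathbb P^1(\Z/N\Z)$. So both $\gamma$ and $\tilde\gamma$ run over
$\Gamma_0(N)\bs\Gamma_0(1)$.

Open the square and group the factors as follows:
\begin{equation}\label{open}
\|P_{m,V}\|^2=\sum_{\ell,\ell'}\sum_{\gamma,\gamma'\in\mathcal R}\E\bigl(A\,B^{\ba(m)}\bigr),
\qquad A=F_\ell^\gamma\,\overline{F_{\ell'}^{\gamma'}},\quad
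B=E_\ell^{\tilde\gamma}\,\overline{E_{\ell'}^{\tilde\gamma'}} .
\end{equation}
The functions $A$ and $B$ are bounded and $\Gamma(N)$-invariant, so Lemma \ref{Hecke} applies.

Consider the main terms $\E A\cdot\E B$. They vanish unless $\ell=\ell'$, and then
$|\E B|\leqslant\|E_\ell\|^2$. By \eqref{orth}, Lemma \ref{Eis} and \eqref{phi}, they
contribute at most
\[
\nu(N)\tau(N)\sum_\ell\|F_\ell\|^2\|E_\ell\|^2\lessapprox V .
\]

For the error terms, note that
\[
\sum_{\gamma,\gamma'}\|A\|^2
=\E\Bigl(\sum_\gamma|F_\ell^\gamma|^2\sum_{\gamma'}|F_{\ell'}^{\gamma'}|^2\Bigr)
\leqslant\nu(N)^2\|F_\ell\|_*^2\|F_{\ell'}\|^2,
\]
and similarly for $B$. By Cauchy's inequality in $(\gamma,\gamma')$, the errors total
\[
\lessapprox m^{\theta-1/2}N^2\Bigl(\sum_\ell\|F_\ell\|_*\|E_\ell\|_*\Bigr)
\Bigl(\sum_{\ell'}\|F_{\ell'}\|\,\|E_{\ell'}\|\Bigr).
\]
By Lemmas \ref{F} and \ref{Eis} and \eqref{phi}, the first sum is
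$\lessapprox Z^4((1+V)(1+V/N)/N)^{1/2}$ and the second is $\lessapprox Z^2(V/N)^{1/2}$. This
gives $\Delta(m,V)$.
\end{proof}

\subsection{Conclusion and the Final Bound}

By Step 1 we may assume $Y\geqslant1$. For $m=M/b$ and $V=Y/(bd^2)$ we have $1+V\leqslant2Y$
and $m^{\theta-1/2}V^{1/2}\leqslant M^{\theta-1/2}Y^{1/2}/d$. So Lemma \ref{key} gives
\[
\|P_{m,V}\|^2\lessapprox\frac Yd\Bigl(1+Z^6NM^{\theta-1/2}(1+Y/N)^{1/2}\Bigr).
\]
Since $\tau(M)\sum_{d|M^\infty}d^{-1/2}\ll M^\epsilon$, the triangle inequality in
\eqref{decomp} yields
\[
Y^{-1}\|P-P_0\|^2\lessapprox1+Z^6NM^{\theta-1/2}(1+Y/N)^{1/2}.
\]
As $Y/N=X/MN$, both assertions of Proposition \ref{main} follow from \eqref{period},
\eqref{P0} and Bessel's inequality. \qed

\section{The Proof of Theorem \ref{sub}}\label{amp}

If both levels are square-free we may interchange $f$ and $g$, so assume $N\leqslant M$. We
may also assume that $M$ is large, since otherwise the convexity bound suffices. Normalize
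$\|g\|=1$ and keep the notation of Section \ref{proof}. By \eqref{reduce}, it is enough to show
that
\begin{equation}\label{goal}
|D_g/\psi_g(1)|^2\lessapprox UNM^{14/15},\qquad U=Z^6(1+Y/N)^{1/2},
\end{equation}
because $NM^{14/15}\leqslant(MN)^{1-1/30}$. The left side is $\lessapprox X=MY$ by \eqref{RS},
so assume $Y\geqslant NM^{-1/15}$.

As $g$ is new, only the terms $Q=P_{M,V}$ with $V=Y/d^2$ in \eqref{decomp} contribute to
$\langle g,P\rangle$. Since $1+V\ll YM^{1/15}$ and $\theta-\frac12+\frac1{30}<-\frac13$, we have
$\Delta(M,V)\ll d^{-1}NYUM^{-1/3}$.

Let $(r,MN)=1$ and $r\leqslant M$. Then $\langle Q^{\ba(r)},Q\rangle$ is given by the sum in
\eqref{open}, with
\[
A=F_\ell^{\gamma\ba(r)}\,\overline{F_{\ell'}^{\gamma'}},\qquad
B=E_\ell^{\tilde\gamma\ba(r)}\,\overline{E_{\ell'}^{\tilde\gamma'}} .
\]
These functions are $\Gamma(Nr)$-invariant, so Lemma \ref{Hecke} applies, and the error terms
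are bounded exactly as before. The main terms again require $\ell=\ell'$. As $F_\ell$ and
$E_\ell$ have mean zero, two more applications of Lemma \ref{Hecke} give
$|\E A\cdot\E B|\lessapprox r^{2\theta-1}\|F_\ell\|^2\|E_\ell\|^2$. Hence
$|\langle Q^{\ba(r)},Q\rangle|\lessapprox NVr^{2\theta-1}+\Delta(M,V)$, and the first formula
in \eqref{prim} gives
\begin{equation}\label{twist}
|\langle T_rQ,Q\rangle|\lessapprox d^{-1}NY\bigl(r^{2\theta-1/2}+r^{1/2}UM^{-1/3}\bigr).
\end{equation}

Put $R=M^{1/8}$. At most $16$ primes in $[R,2R]$ divide $MN$, and the others satisfy
$\lambda_g(p)^2-\lambda_g(p^2)=1$. So for some $i\in\{1,2\}$ there is a set $\mathcal P$ of
$\gg R/\log R$ primes $p\in[R,2R]$ with $p\nmid MN$ and $|\lambda_g(p^i)|\geqslant\frac12$. The
self-adjoint operator
\[
\mathcal A=\sum_{p\in\mathcal P}\operatorname{sgn}(\lambda_g(p^i))\,T_{p^i}
\]
has eigenvalue $\gg R/\log R$ on $g$. By the Hecke relations, $\mathcal A^2$ is a sum of $O(R)$
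copies of $T_1$ and of $O(R^2)$ operators $\pm T_r$ with $R^2\leqslant r\leqslant16R^4$. By
\eqref{twist},
\[
|\langle g,Q\rangle|^2\lessapprox R^{-2}\langle\mathcal A^2Q,Q\rangle
\lessapprox d^{-1}NY\bigl(R^{4\theta-1}+R^2UM^{-1/3}\bigr)\ll d^{-1}NYUM^{-1/15},
\]
since $R^{4\theta-1}=M^{-9/128}$ and $R^2M^{-1/3}=M^{-1/12}$. Taking square roots and summing
over $d\mid M^\infty$, we get $|\langle g,P\rangle|^2\lessapprox NYUM^{-1/15}$. Now
\eqref{period} and $|\psi_g(1)|\gg M^{-\epsilon}$ give \eqref{goal}. \qed

\end{document}
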